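\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\title[A short proof of the MMP along log canonical locus]{A short proof of the minimal model theorem for normal pairs along log canonical locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{divisor}{Divisors and morphisms}
\newtheorem{stepA}{Step}
\newtheorem{stepB}{Step}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cO}{\mathcal{O}}
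\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\NNef}{NNef}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
Hashizume proved that a normal pair polarized by a relatively ample $\RR$-divisor has a minimal model program ending with a good minimal model, provided that the adjoint divisor is pseudo-effective, that its non-nef locus avoids the non-lc locus, and that it is semi-ample on the non-lc locus. We give a short proof of this theorem. The classes of flipping curves are bounded by counting functions on a $\Gm$-variety attached to each flip. The proof also shows that the semi-ampleness hypothesis is not needed for termination.
\end{abstract}

\maketitle
\tableofcontents

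\section{Introduction}

All varieties below are quasi-projective and defined over $\CC$.

\subsection{Minimal model theory}
For a log canonical (lc) pair, every step of the minimal model program (MMP) can be constructed (\cite{F11}, \cite{B12}, \cite{HX13}). If an ample divisor is added to the boundary, then a suitable MMP ends with a good minimal model or a Mori fiber space. This is due to Birkar--Cascini--Hacon--M\textsuperscript{c}Kernan \cite{BCHM} for klt pairs and to Hashizume--Hu \cite{HH20} for lc pairs. With worse singularities, neither a step nor a minimal model need exist (\cite[Section 6]{H25}). Hashizume \cite{H25} found that the theory survives when the non-nef locus of the adjoint divisor keeps away from the non-lc locus.

His proof starts with the case where the non-nef locus also avoids the non-klt locus. In that case he derives minimal models from non-vanishing, derives termination from minimal models, and proves non-vanishing. He then reaches the general case through special termination for quasi-log schemes and the canonical bundle formula.

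Stronger termination theorems for klt and lc pairs have appeared since. Han--Qi--Zhuang \cite{HQZ} bounded the Cartier indices along any klt MMP with big boundary, using a theorem of Xu--Zhuang \cite{XZ21} on normalized volumes. Building on this, Hashizume \cite{H26} proved that every such MMP terminates. Hu--Huang \cite{HuH26} extended his result to lc pairs whose boundary contains an ample divisor, by means of dlt modifications, the canonical bundle formula, the ACC for lc thresholds, and special termination. A proof of the theorem of \cite{H25} by reduction to these results would inherit all of their ingredients. Our aim is a direct proof.

\subsection{Results}
The terms in the following statement are recalled in Section \ref{sec-pre} and Definition \ref{defn-step}.

\begin{thm}[cf.~{\cite[Theorems 1.2 and 5.3]{H25}}]\label{thm-main}
Let $X$ and $Z$ be normal quasi-projective varieties with a projective morphism $\pi\colon X\to Z$, let $(X,\Delta)$ be a normal pair, and let $A$ and $H$ be $\pi$-ample $\RR$-divisors. Assume that $D:=K_X+\Delta+A$ is $\pi$-pseudo-effective and that
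\[
\NNef(D/Z)\cap\Nlc(X,\Delta)=\emptyset .
\]
Then there is a finite sequence
\[
X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_n
\]
of steps of a $D$-MMP over $Z$ with scaling of $H$ with the following properties, where $D_i$ denotes the pushforward of $D$ to $X_i$.
\begin{enumerate}[\rm(1)]
\item Each step is a diagram $X_i\to V_i\leftarrow X_{i+1}$ of birational morphisms between normal varieties projective over $Z$, in which $\rho(X_i/V_i)=1$, the morphism $X_{i+1}\to V_i$ is small, and $-D_i$ and $D_{i+1}$ are ample over $V_i$.
\item Each map $X\dashrightarrow X_i$ is an isomorphism near $\Nlc(X,\Delta)$, and each $X_i$ is $\QQ$-factorial if $X$ is.
\item $D_n$ is nef over $Z$.
\item If the restriction of $D$ to the scheme $\Nlc(X,\Delta)$ is semi-ample over $Z$, then $D_n$ is semi-ample over $Z$.
\end{enumerate}
\end{thm}

In \cite{H25}, the hypothesis of (4) is assumed for all four conclusions. Thus (1)--(3) answer \cite[Question 1.1]{H25} for divisors of the form $K_X+\Delta+A$. The hypothesis cannot be removed from (4), by \cite[Example 6.1]{H25}. The theorem has the following consequence.

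\begin{cor}[{\cite[Corollaries 1.3 and 1.6]{H25}}]\label{cor-main}
Under the hypotheses of Theorem \ref{thm-main}, including that of {\rm(4)}, the stable base locus of $D$ over $Z$ does not meet $\Nlc(X,\Delta)$. If $D$ is also a $\QQ$-divisor, then $\bigoplus_{m\ge0}\pi_*\cO_X(\lfloor mD\rfloor)$ is a finitely generated $\cO_Z$-algebra.
\end{cor}

Apart from textbook material, we quote four theorems, stated in Subsection \ref{subsec-quoted}: the cone theorem, the base point free theorem, the existence of lc flips, and the semicontinuity of lc thresholds. Versions of the first three are also inputs of \cite{H25}. The existence of flips is deep and depends on \cite{BCHM}, but we use it only to construct a single step. We quote no termination or non-vanishing theorem, and nothing from \cite{HH20}, \cite{H25}, \cite{HQZ}, \cite{H26}, or \cite{HuH26}. The argument involves no induction on dimension, dlt modification, quasi-log scheme, or canonical bundle formula.

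\subsection{Structure of this paper and idea of proofs}
Section \ref{sec-pre} fixes the notation and states the quoted theorems.

Section \ref{sec-run} shows that the MMP can be run and that a nef outcome is semi-ample. Its arguments are standard, and several have counterparts in \cite[Sections 2 and 3]{H25}.

Section \ref{sec-rays} contains the new argument. It shows that in an infinite sequence of flips some numerical class of flipping rays must recur. Among the lc centers, together with $X$ itself, choose one of least dimension $d$ that is met by infinitely many flips. Fix very ample divisors $P$ and $Q$, and suppose that their degrees on the curves of one of these flips are in the ratio $a:b$, in lowest terms. The flip determines a $\Gm$-variety $W$ on which sections of $jP+kQ$ become functions of weight $aj+bk$. If $\max\{|a|,|b|\}>m$, these weights are distinct as $(j,k)$ runs through a square of side $m$. Thanks to the ample divisor $A$, each weight carries a space of about $m^d$ functions whose lc thresholds are at least a constant times $1/m$. Degeneration at a fixed point of $W$ gives the same bound for their sums. We obtain about $m^{d+2}$ independent functions on a variety of dimension $d+1$, no combination of which vanishes to order more than $O(m)$ at a general point. This is impossible for large $m$, so $a$ and $b$ are bounded.

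Section \ref{sec-main} proves Theorem \ref{thm-main} by choosing the rays so that no class is used twice.

Several ideas are borrowed. Carrying a linear series with bounded lc thresholds through the MMP is the idea of Han--Qi--Zhuang \cite{HQZ}, who also study cones over extremal contractions. For projective $\QQ$-factorial klt pairs, the finiteness of the classes of rays is due to Hashizume \cite[Section 3]{H26}, who deduces it from the index bound of \cite{HQZ}. The description of a flip by a $\Gm$-variety goes back to Reid and Thaddeus (see \cite{T96}). Counting sections at a general point and then specializing is a familiar method (\cite[Theorem 6.7.1]{K97}, \cite[Section 2]{A16}). The choice of a smallest center is the opening move of Shokurov's special termination (\cite{F07}), and our choice of rays is the lexicographic rule of linear programming (\cite{DOW}). What we add is the count by weights, which bounds the rays without bounding Cartier indices and applies unchanged along lc centers.

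\section{Preliminaries}\label{sec-pre}

\begin{divisor}
The base $Z$ is fixed. On a variety projective over $Z$, the words ample, nef, pseudo-effective, and semi-ample refer to $Z$ unless another base is named, and a \emph{curve} is an irreducible curve mapped to a point of $Z$. A \emph{very ample} divisor is a hyperplane section for a locally closed embedding in a projective space. For a scheme $N$ projective over $Z$, an element of $\Pic(N)\otimes\RR$ is \emph{semi-ample} if it is a finite positive combination of line bundles globally generated over $Z$. We use freely that an $\RR$-Cartier $\QQ$-divisor is $\QQ$-Cartier, as well as the negativity lemma \cite[Lemma 3.39]{KM}.
\end{divisor}

\subsection{Non-nef locus}

\begin{defn}[{\cite[III, \S4]{N04}}, {\cite[Subsection 2.2]{H25}}]
Let $X$ be normal and projective over $Z$, let $D$ be a pseudo-effective $\RR$-Cartier divisor, and let $H$ be ample. For a prime divisor $E$ over $X$, put
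\[
\sigma_E(D/Z)=\lim_{\epsilon\to0+}\ \inf\{\ord_EB\mid 0\le B\sim_{\RR,Z}D+\epsilon H\}.
\]
As $Z$ is quasi-projective, this is Nakayama's relative asymptotic vanishing order. The \emph{non-nef locus} $\NNef(D/Z)$ is the union of the centers on $X$ of all $E$ with $\sigma_E(D/Z)>0$.
\end{defn}

\subsection{Singularities of pairs}

A \emph{normal pair} $(X,\Delta)$ is a normal variety with an $\RR$-divisor $\Delta\ge0$ such that $K_X+\Delta$ is $\RR$-Cartier. Discrepancies are written $a(E,X,\Delta)$.

\begin{defn}\label{defn-nlc}
Take a log resolution $f\colon Y\to X$ of a normal pair and write $K_Y+\Gamma=f^*(K_X+\Delta)$. The \emph{non-lc locus} $\Nlc(X,\Delta)$ is the closed subscheme with ideal $f_*\cO_Y(-\lfloor\Gamma\rfloor+\Gamma^{=1})$. It is independent of $f$, and its support is the set where the pair is not lc (\cite[Section 7]{F11}). A \emph{stratum} of $(X,\Delta)$ is either $X$ itself or an lc center, that is, a subvariety not contained in $\Nlc(X,\Delta)$ which is the center of a divisor of discrepancy $-1$. There are finitely many strata.
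\end{defn}

\begin{rem}\label{rem-general}
An ample $\RR$-divisor $A$ satisfies $A\sim_{\RR,Z}\sum a_kA_k$, where $0<a_k<1$ and the $A_k$ are general very ample divisors. We call this sum a \emph{general member} of $A$, and we take the $a_k$ rational when $A$ is a $\QQ$-divisor. By Bertini's theorem on $Y$, adding a general member to $\Delta$ keeps $f$ a log resolution and changes neither $\lfloor\Gamma\rfloor$ nor $\Gamma^{=1}$. Hence it changes neither the scheme $\Nlc(X,\Delta)$ nor the strata.
\end{rem}

\subsection{Quoted theorems}\label{subsec-quoted}

In the first two theorems, which are due to Ambro and Fujino, $(X,\Delta)$ is a normal pair projective over $Z$.

\begin{thm}[{\cite[Theorem 1.1]{F11}}]\label{thm-cone}
Let $\mathcal{C}$ be the sum of $\NE(X/Z)_{K_X+\Delta\ge0}$ and the image of $\NE(\Nlc(X,\Delta)/Z)$. Then $\NE(X/Z)=\mathcal{C}+\sum R_j$, where the $R_j$ are $(K_X+\Delta)$-negative extremal rays spanned by curves. For each ample $\RR$-divisor $A$, only finitely many $R_j$ are $(K_X+\Delta+A)$-negative.

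If $R$ is an extremal ray with $R\cap\mathcal{C}=\{0\}$, there is a morphism $\varphi\colon X\to V$ to a normal variety projective over $Z$, with $\varphi_*\cO_X=\cO_V$, which contracts exactly the curves in $R$. Every line bundle of degree zero on $R$ is a pullback from $V$.
\end{thm}

\begin{thm}[{\cite[Theorem 13.1]{F11}}]\label{thm-bpf}
Let $L$ be a nef Cartier divisor such that $aL-(K_X+\Delta)$ is ample for some $a>0$. If $\cO_{\Nlc(X,\Delta)}(mL)$ is globally generated over $Z$ for all $m\gg0$, then so is $\cO_X(mL)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{B12}}, {\cite[Theorem 1.6]{HX13}}]\label{thm-flip}
Let $(X,\Delta)$ be an lc pair with rational coefficients, and let $\varphi\colon X\to V$ be a projective birational morphism to a normal variety such that $-(K_X+\Delta)$ is $\varphi$-ample. Then $\bigoplus_{m\ge0}\varphi_*\cO_X(\lfloor m(K_X+\Delta)\rfloor)$ is a finitely generated $\cO_V$-algebra.
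\end{thm}

The cited results require a $\QQ$-Cartier divisor $B\ge0$ with $(X,\Delta+B)$ lc and $K_X+\Delta+B\sim_{\QQ,V}0$. Here a general member of $-(K_X+\Delta)$ over $V$ will do.

\begin{thm}[{\cite[Proposition 2.1]{A16}}]\label{thm-sc}
Let $(W,\Gamma)$ be an lc pair with rational coefficients, $U\subset H^0(W,\cO_W)$ a finite-dimensional subspace, and $c>0$. Write $\PP(U)$ for the space of lines in $U$. Then
\[
\{(w,[u])\in W\times\PP(U)\mid (W,\Gamma+c\dv u)\text{ is not lc at }w\}
\]
is Zariski closed.
\end{thm}

\section{Running minimal model program}\label{sec-run}

\subsection{Construction of the steps}

\begin{defn}\label{defn-step}
Let $D$ be an $\RR$-Cartier divisor on $X$. A \emph{step of a $D$-MMP} is a diagram
\[
X\overset{\varphi}{\longrightarrow}V\overset{\varphi^+}{\longleftarrow}X^+
\]
as in Theorem \ref{thm-main} (1). It is \emph{small} if $\varphi$ is small. We write $M^+$ for the pushforward of a divisor $M$ to $X^+$. The step is \emph{with scaling of} an $\RR$-Cartier divisor $H$ if, for some $\lambda>0$, the divisor $D+\lambda H$ is nef and has degree zero on the curves contracted by $\varphi$. This $\lambda$ is then the least number for which $D+\lambda H$ is nef.
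\end{defn}

On a common resolution $f\colon Y\to X$, $g\colon Y\to X^+$ of a step, we have
\begin{equation}\label{eq-neg}
f^*D=g^*D^++F,\qquad F\ge0\text{ and $F$ is $g$-exceptional},
\end{equation}
and $\Supp F\supset f^{-1}(\Ex\varphi)$. This is the negativity lemma, since $-F$ is nef over $V$ and is not numerically trivial on any fiber over $\varphi(\Ex\varphi)$. A relation of the form \eqref{eq-neg} therefore holds for any finite sequence of steps.

\begin{defn}
A \emph{triple} $(X,\Delta,D)$ consists of a normal pair $(X,\Delta)$ projective over $Z$, with $\Delta$ a $\QQ$-divisor, and an $\RR$-Cartier divisor $D$ such that $D-(K_X+\Delta)$ is ample.
\end{defn}

\begin{lem}\label{lem-step}
Let $(X,\Delta,D)$ be a triple such that $D$ is pseudo-effective and no $D$-negative curve meets $\Nlc(X,\Delta)$. Then $\NE(X/Z)$ is the sum of $\NE(X/Z)_{D\ge0}$ and finitely many $D$-negative extremal rays. Each such ray $R$ is contracted by a step $X\overset{\varphi}{\to}V\leftarrow X^+$ with the following properties.
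\begin{enumerate}[\rm(1)]
\item The step is an isomorphism over $V\setminus\varphi(\Ex\varphi)$, and $\Ex\varphi\cap\Nlc(X,\Delta)=\emptyset$.
\item Every $\RR$-Cartier divisor $M$ on $X$ equals $\theta D+\varphi^*M_V$ with $\theta\in\RR$ and $M_V$ an $\RR$-Cartier divisor. In particular, $M^+$ is $\RR$-Cartier.
\item If $(X,\Theta)$ is a normal pair with $(K_X+\Theta)\cdot R<0$, then $a(E,X^+,\Theta^+)\ge a(E,X,\Theta)$ for all $E$, strictly if the center of $E$ lies in $\Ex\varphi$.
\item There is a triple $(X^+,\Delta',D^+)$ such that the isomorphism of {\rm(1)} identifies the schemes $\Nlc(X,\Delta)$ and $\Nlc(X^+,\Delta')$, and such that the strata of $(X^+,\Delta')$ are the strict transforms of the strata of $(X,\Delta)$ not contained in $\Ex\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
The divisor $D$ is nonnegative on the cone $\mathcal{C}$ of Theorem \ref{thm-cone}. That theorem gives the decomposition of $\NE(X/Z)$ and the contraction $\varphi$ of $R$. Since $D$ is pseudo-effective, the curves in $R$ do not cover $X$. So $\varphi$ is birational, and $\Ex\varphi$, being the union of these curves, misses $\Nlc(X,\Delta)$. As $R$ is spanned by a curve, an $\RR$-Cartier divisor of degree zero on $R$ is a real combination of Cartier divisors of degree zero on $R$, and hence is a pullback. This gives the formula in (2).

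The complements of $\varphi(\Ex\varphi)$ and $\varphi(\Nlc(X,\Delta))$ cover $V$. The algebra in Theorem \ref{thm-flip} is finitely generated over the first trivially, and over the second by that theorem. When $m(K_X+\Delta)$ is Cartier, its piece of degree $m$ is $\cO_V(m\varphi_*(K_X+\Delta))$ by the negativity lemma. Hence its Proj is a small morphism $\varphi^+\colon X^+\to V$ from a normal variety, and $K_{X^+}+\Delta^+$ is $\QQ$-Cartier and $\varphi^+$-ample (\cite[Lemma 6.2]{KM}). Modulo pullbacks from $V$, the divisor $D$ is a positive multiple of $K_X+\Delta$. So we have a step satisfying (1) and (2), and (3) follows from (2) and \eqref{eq-neg}.

For (4) we adapt \cite[Lemma 3.10.11]{BCHM}. Put $A=D-(K_X+\Delta)$ and choose $M=D+\varphi^*M_V$ with $M^+$ ample. For small $\epsilon>0$, the divisor $B=A-\epsilon M$ satisfies
\[
B\text{ is ample},\qquad (K_X+\Delta+B)\cdot R<0,\qquad (A-B)^+\text{ is ample}.
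\]
These conditions are open, so some $\QQ$-divisor $B$ satisfies them. Replace it by a general member and put $\Delta'=(\Delta+B)^+$. Then $(X^+,\Delta',D^+)$ is a triple. The pair $(X,\Delta+B)$ has the same non-lc scheme and strata as $(X,\Delta)$, and so it is lc near $\Ex\varphi$. By (3), a divisor $E$ with $a(E,X^+,\Delta')\le-1$ has center on $X$ not contained in $\Ex\varphi$. If $a(E,X^+,\Delta')<-1$, this center lies in $\Nlc(X,\Delta)$. Together with (1), this proves (4).
\end{proof}

We call $(X,\Delta,D)\dashrightarrow(X^+,\Delta',D^+)$ a \emph{step of triples}. Note that $\Delta'$ is larger than the pushforward of $\Delta$.

\begin{lem}[cf.~{\cite[Theorem 2.14]{H25}}]\label{lem-continue}
Let $(X,\Delta,D)$ be a triple such that $D$ is pseudo-effective and $\NNef(D/Z)\cap\Nlc(X,\Delta)=\emptyset$. Every triple $(X',\Delta',D')$ obtained from it by finitely many steps, possibly none, satisfies the hypotheses of Lemma \ref{lem-step}.
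\end{lem}

\begin{proof}
Let $H$ be ample on $X$. Its pushforward $H'$ is $\RR$-Cartier. For every $\epsilon>0$ there are divisors $0\le B\sim_{\RR,Z}D+\epsilon H$, and their pushforwards satisfy $0\le B'\sim_{\RR,Z}D'+\epsilon H'$. Thus $D'$ is pseudo-effective.

Let $C\subset X'$ be a $D'$-negative curve. Then $C\ne X'$, so there is a common resolution $f\colon Y\to X$, $g\colon Y\to X'$ with a prime divisor $E\subset Y$ such that $g(E)=C$. Let $\gamma$ be a general complete intersection curve in the projective variety $E$. Then $g^*D'\cdot\gamma<0$. The divisor $g^*B'-(\ord_EB')E$ is effective and does not contain $E$, so
\[
(\ord_EB')(E\cdot\gamma)\le g^*(D'+\epsilon H')\cdot\gamma .
\]
Hence there is $\delta>0$ such that $\ord_EB'\ge\delta$ for all small $\epsilon$ and all $B$. By \eqref{eq-neg},
\[
f^*B-g^*B'=F+\epsilon(f^*H-g^*H')\qquad\text{with }F\ge0 .
\]
Letting $\epsilon\to0$ gives $\sigma_E(D/Z)\ge\delta$, so $f(E)$ misses $\Nlc(X,\Delta)$. The steps identify neighborhoods of the two non-lc loci, so $C=g(E)$ misses $\Nlc(X',\Delta')$.
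\end{proof}

\begin{lem}\label{lem-rank}
To each normal variety $X$ projective over $Z$ one can attach an integer $w(X)\ge\rho(X/Z)$ such that every step of triples has $w(X^+)\le w(X)$, with equality exactly when the step is small. For a small step, pushforward induces an injection $N^1(X/Z)\to N^1(X^+/Z)$.
\end{lem}

\begin{proof}
Take a projective resolution $Y\to X$ with $e$ exceptional prime divisors, and put $w(X)=\rho(Y/Z)-e$. By the negativity lemma, these divisors are linearly independent in $N^1(Y/Z)/N^1(X/Z)$, and they form a basis if $X$ is smooth. So $w(X)\ge\rho(X/Z)$, and $w(X)$ does not depend on $Y$. On a common resolution one sees that $w(X)-w(X^+)$ is the number of prime divisors contracted by $\varphi$.

If $\varphi$ is small, then $\varphi^+$ is not an isomorphism, since otherwise $D=\varphi^*D^+$. So, in the notation of Lemma \ref{lem-step} (2), each of $M$ and $M^+$ is numerically trivial exactly when $\theta=0$ and $M_V$ is numerically trivial.
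\end{proof}

\subsection{Semi-ampleness}

The next lemma is the usual extension of Theorem \ref{thm-bpf} to real coefficients.

\begin{lem}[cf.~{\cite[Theorem 2.23]{H25}}]\label{lem-bpf}
Let $(X,\Delta,D)$ be a triple and put $N=\Nlc(X,\Delta)$. If $D$ is nef and $D|_N$ is semi-ample, then $D$ is semi-ample.
\end{lem}

\begin{proof}
Write $D=\sum s_lM_l$ with $M_l$ Cartier, and $D|_N=\sum r_k\mathcal{L}_k$ with $r_k>0$ and $\mathcal{L}_k$ globally generated over $Z$. Put $A=D-(K_X+\Delta)$. Choose curves $C_j$ spanning the finitely many rays $R_j$ of Theorem \ref{thm-cone} that are $(K_X+\Delta+\frac12A)$-negative. Consider the vectors $(s',r')$ for which $D'=\sum s'_lM_l$ satisfies
\[
D'|_N=\sum r'_k\mathcal{L}_k,\qquad D'\cdot C_j=0\ \text{ whenever }D\cdot C_j=0 .
\]
They form a linear space defined over $\QQ$, so $(s,r)$ is a convex combination of rational points of this space arbitrarily near it. At such a point all $r'_k$ are positive, all $D'\cdot C_j$ are nonnegative, and $D'-(K_X+\Delta+\frac12A)$ is ample. Then $D'$ is nonnegative on $\mathcal{C}$ and on every $R_j$, so it is nef. Theorem \ref{thm-bpf} applies to a sufficiently divisible multiple of $D'$. Thus $D$ is a convex combination of semi-ample divisors.
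\end{proof}

\section{Extremal rays in a sequence of flips}\label{sec-rays}

\subsection{Two estimates for log canonical thresholds}

The first estimate supplies many divisors with controlled thresholds. For klt pairs, compare \cite[Lemma 5.1 (i)]{HuH26}. We write $\CC[x]_{\le m}$ for the space of polynomials of degree at most $m$ in $x_1,\dots,x_d$.

\begin{lem}\label{lem-uniform}
Let $(X,\Delta)$ be an lc pair with rational coefficients, and let $G\ge0$ be a Cartier divisor containing no stratum. Let $x_1,\dots,x_d\in H^0(X,\cO_X(G))$ be rational functions whose restrictions to each stratum are algebraically independent. Then there is $\alpha>0$ such that
\[
\Bigl(X,\ \Delta+\frac{\alpha}{m}(\dv s+mG)\Bigr)
\]
is lc for all $m\ge1$ and all nonzero $s\in\CC[x]_{\le m}$.
\end{lem}

\begin{proof}
Pass to a log resolution and raise the negative coefficients of the crepant boundary to zero. Each new stratum maps onto an old one, so the hypotheses persist. We may therefore assume that $(X,\Delta)$ is log smooth.

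Put $B=G+\frac1m\dv s$. It is effective and contains no stratum. For each stratum $T$, fix a smooth projective compactification and an effective divisor $\overline G$ on it which extends $G|_T$ and bounds the poles of $x_1|_T,\dots,x_d|_T$. Then $B|_T$ extends to an effective divisor numerically equivalent to $\overline G$. Multiplicities are bounded by degrees, so there is an integer $M\ge1$, independent of $T$, $m$, and $s$, bounding all multiplicities of $B|_T$. Hence $(T,\frac1MB|_T)$ is lc (\cite[Proposition 9.5.13]{L04}).

Choose a rational $\delta\in(0,1)$ such that the coefficients of $\Delta^{<1}$ are at most $1-\delta$, and put $\alpha=\delta/M$. The pair $(T,(\Supp\Delta^{<1})|_T)$ is lc, so $(T,(\Delta^{<1}+\alpha B)|_T)$ is lc by convexity. Given a point of $X$, let $T$ be the smallest stratum containing it. Inversion of adjunction (\cite[Theorem 5.50 (2)]{KM}), applied successively to the components of $\Delta^{=1}$ through the point, shows that $(X,\Delta+\alpha B)$ is lc there.
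\end{proof}

The second estimate limits the number of functions with controlled thresholds. Its hypothesis concerns eigenfunctions only.

\begin{lem}\label{lem-count}
Let $\Gm$ act on an lc pair $(W,\Gamma)$ with rational coefficients, and let $T$ be a stratum of dimension $e\ge1$ containing a fixed point. Let $U\subset H^0(W,\cO_W)$ be a finite-dimensional invariant subspace, and let $c>0$. If $(W,\Gamma+c\dv u)$ is lc for every nonzero eigenfunction $u\in U$, then
\[
\dim U\le(1+e/c)^e .
\]
\end{lem}

\begin{proof}
The closed set $\Sigma\subset W\times\PP(U)$ of Theorem \ref{thm-sc} is invariant. Its fiber over a fixed point $o\in T$ is a closed invariant subset of $\PP(U)$, and by hypothesis it contains no fixed point. Every orbit closure in $\PP(U)$ contains a fixed point, so this fiber is empty. The image of $\Sigma$ in $W$ is closed and misses $o$, so it misses a general point $y\in T$. Thus $(W,\Gamma+c\dv u)$ is lc at $y$ for \emph{every} nonzero $u\in U$.

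We claim that $u|_T\ne0$ and that $(T,c\dv(u|_T))$ is lc at the smooth point $y$. This is clear if $T=W$. Otherwise, take a log resolution of $(W,\Gamma)$ carrying a divisor $E$ of discrepancy $-1$ that maps onto $T$. As $y$ is general, there is a point $z\in E$ over $y$ at which $E\to T$ is smooth and which lies on no other component of the crepant boundary. These choices do not depend on $u$. Log canonicity at $y$ forces $u|_E\ne0$, and $(E,c\dv(u|_E))$ is lc at $z$ by adjunction. The claim follows because $E\to T$ is smooth at $z$.

Blowing up $y\in T$ now gives $\ord_y(u|_T)\le e/c$. So $U$ injects into $\cO_{T,y}/\mathfrak m_y^{\lfloor e/c\rfloor+1}$, whose dimension is at most $(1+e/c)^e$.
\end{proof}

\subsection{The torus action attached to a flip}

From now on, divisors on varieties isomorphic in codimension one are identified by strict transform.

\begin{lem}\label{lem-W}
Let $X\overset{\varphi}{\to}V\leftarrow X^+$ be a small step as in Lemma \ref{lem-step}, and let $C\subset X$ be a curve contracted to a point $v$. Let $P$ and $Q$ be $\QQ$-Cartier Weil divisors on $X$ with $(P\cdot C:Q\cdot C)=(a:b)$, where $a$ and $b$ are coprime integers. For every sufficiently small affine neighborhood $V'$ of $v$, there are a normal affine $\Gm$-variety $W$ and an invariant morphism $\tau\colon W\to V'$ with the following properties.
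\begin{enumerate}[\rm(1)]
\item $\tau$ is smooth of relative dimension one over the open set $V^\circ\subset V'$ where $P$ and $Q$ are Cartier. The preimage of the singular locus of $V'$ has codimension at least two. In particular, $\tau^*$ is defined on all $\RR$-divisors.
\item $\tau^*P=\dv\xi$ and $\tau^*Q=\dv\eta$ for rational eigenfunctions $\xi$ and $\eta$ of weights $a$ and $b$.
\item If $(X,\Theta)$ is a normal pair, then so is $(W,\tau^*\Theta)$. It is lc if $(X,\Theta)$ is lc over $V'$ and $(K_X+\Theta)\cdot C<0$.
\item If a closed subvariety $S\subset V'$ contains $v$ and meets $V^\circ$, then the closure of some irreducible component of $\tau^{-1}(S\cap V^\circ)$ contains a fixed point.
\end{enumerate}
\end{lem}

\begin{proof}
Choose integers with $aa'+bb'=1$, and put $L=a'P+b'Q$ and $M=bP-aQ$. Then
\[
P=aL+b'M,\qquad Q=bL-a'M,\qquad L\cdot C\ne0,\qquad M\cdot C=0 .
\]
By Lemma \ref{lem-step} (2), $M$ is $\QQ$-Cartier on $V$. We take $V'$ so small that $rM=\dv g$ on $V'$ for some $r\ge1$ and $g\in K:=\CC(V)$. By the same lemma, one of $\pm L$ is ample over $V$ on $X$, and the other is ample over $V$ on $X^+$. So both the nonnegative and the nonpositive part of
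\[
\mathcal{R}=\bigoplus_{j\in\ZZ}\mathcal{R}_j,\qquad \mathcal{R}_j=H^0(V',\cO_{V'}(jL))\,t^j\subset K[t,t^{-1}],
\]
are finitely generated (\cite[Lemma 6.2]{KM}), and hence so is $\mathcal{R}$. Put $W'=\Spec\mathcal{R}$, with projection $\tau'\colon W'\to V'$. Choose a root $h$ of $h^r=g$, and let $W$ be the normalization of $W'$ in $K(h)(t)$. The action with weight one on $t$ and weight zero on $K(h)$ makes the finite morphism $W\to W'$ equivariant.

(1) Wherever $L$ is Cartier, $\tau'$ is a $\Gm$-torsor. The sheaves $\cO_{V'}(jL)$ are reflexive, so the ring of regular functions on the smooth variety $\tau'^{-1}(V'_{\rm reg})$ is all of $\mathcal{R}$. Hence $W'$ is normal. The complement of $\tau'^{-1}(V'_{\rm reg})$ contains no prime divisor, because for any prime divisor on a normal affine variety some rational function has a pole along that divisor only. Locally on $V^\circ$, the function $g$ is a unit times an $r$-th power. So $W\to W'$ is \'etale over $V^\circ$, and in particular \'etale in codimension one. This proves (1).

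(2) We have $\dv t=\tau^*L$ and $\dv h=\tau^*M$. Take $\xi=t^ah^{b'}$ and $\eta=t^bh^{-a'}$.

(3) Let $K_V$ be the divisor of a rational top form $\omega$. Use the form $\omega\wedge dt/t$ to define canonical divisors on $W'$, $W$, and $V'\times\PP^1$. Where $L=\dv\ell$, the function $t/\ell$ is a coordinate on the torsor, and the form is unchanged if $t$ is replaced by $t/\ell$. Thus $K_{W'}=\tau'^*K_V$ and $K_W=\tau^*K_V$. By Lemma \ref{lem-step} (2), $K_V+\Theta$ differs from a real multiple of $L$ by an $\RR$-Cartier divisor. As $\tau^*L$ is principal, $K_W+\tau^*\Theta$ is $\RR$-Cartier.

For the second assertion we may enlarge $\Theta$ by a general member of $-(K_X+\Theta)$ over $V$. Then $K_X+\Theta=\varphi^*(K_V+\Theta)$, so $(V',\Theta)$ is lc. The two birational pairs
\[
(W',\tau'^*\Theta)\qquad\text{and}\qquad\bigl(V'\times\PP^1,\ \Theta\times\PP^1+V'\times\{0,\infty\}\bigr)
\]
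both have the pullback of $K_V+\Theta$ as log canonical divisor, and the second is lc. Since $V'\times\PP^1$ is proper over $V'$, every divisor over $W'$ has a center on it, and its discrepancies for the two pairs agree. So the first pair is lc, and so is $(W,\tau^*\Theta)$ by \cite[Proposition 5.20]{KM}.

(4) For $j\ne0$ we have $\mathcal{R}_j\mathcal{R}_{-j}\subset\mathfrak m_v$. Otherwise two effective divisors linearly equivalent to $jL$ and $-jL$ would have sum zero near $v$. Then $jL$ would be principal near $v$, contrary to $L\cdot C\ne0$. Therefore
\[
\mathfrak m=\mathfrak m_v\oplus\bigoplus_{j\ne0}\mathcal{R}_j
\]
is a homogeneous maximal ideal, and it defines a fixed point $o\in W'$. Let $T'$ be the closure of the irreducible set $\tau'^{-1}(S\cap V^\circ)$. Its ideal is homogeneous, and the part of degree zero is the ideal of $S$, which lies in $\mathfrak m_v$. So $o\in T'$. Choose a closed subvariety $T\subset W$ mapping onto $T'$. By dimension, $T$ is the closure of a component of $\tau^{-1}(S\cap V^\circ)$. It contains a point over $o$, and this point is fixed because the fiber over $o$ is finite and $\Gm$ is connected.
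\end{proof}

\subsection{Recurrence of rays}

In a sequence of small steps with $\rho(X_i/Z)$ constant, Lemma \ref{lem-rank} identifies all the spaces $N^1(X_i/Z)$. It therefore identifies their duals $N_1(X_i/Z)$, and rays on different models can be compared.

\begin{thm}\label{thm-recur}
Let $(X_0,\Delta_0,D_0)\dashrightarrow(X_1,\Delta_1,D_1)\dashrightarrow\cdots$ be an infinite sequence of small steps of triples with $\rho(X_i/Z)$ constant. Let $R_i$ be the ray contracted by $\varphi_i\colon X_i\to V_i$. Then some ray of $N_1(X_0/Z)$ equals $R_i$ for infinitely many $i$.
\end{thm}

\begin{proof}
We are free to discard finitely many steps at the beginning.

\begin{stepA}
We choose a stratum. By Lemma \ref{lem-step} (4), the number of strata does not increase, so we may assume it constant. Then no stratum lies in any $\Ex\varphi_i$, and the strata of all the $(X_i,\Delta_i)$ correspond by strict transform. Some stratum meets $\Ex\varphi_i$ for infinitely many $i$, since $X_i$ is itself a stratum. Let $S$ be one of least dimension $d$, and let $I$ be the infinite set of these indices $i$. We may assume that no $\Ex\varphi_i$ meets a stratum of dimension less than $d$.

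Write $(X,\Delta,D)$ for the first triple that remains, and put $A=D-(K_X+\Delta)$. Let $N\subset X$ be the union of $\Nlc(X,\Delta)$ and the strata of dimension less than $d$. Every step is an isomorphism near $N$, so we regard $N$ as a closed subset of each $X_i$ and $V_i$, disjoint from the exceptional locus and its image.

Fix very ample divisors $P$ and $Q$ on $X$. We will show that the ratio $(P\cdot R_i:Q\cdot R_i)$ takes finitely many values as $i$ runs through the indices in $I$ for which it is defined. This suffices. Indeed, $N^1(X/Z)$ has a basis of very ample classes, and applying the assertion to all pairs in the basis shows that $\{R_i\mid i\in I\}$ is finite.
\end{stepA}

\begin{stepA}
We construct divisors whose thresholds are controlled on every $X_i$. Choose $P$ and $Q$ general in their linear systems, so that they contain no stratum. Then $X\setminus P$ is embedded in an affine space, and we let $x_1,\dots,x_d\in H^0(X,\cO_X(P))$ be general linear functions on that space. They are algebraically independent on every stratum of dimension at least $d$.

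Put $G=2P+Q$, and take $\alpha>0$ as in Lemma \ref{lem-uniform} for the lc pair $(X\setminus N,\Delta)$. Decrease $\alpha$ so that it is rational and $A-\alpha G$ is ample. Fix $m\ge1$ so large that
\begin{equation}\label{eq-m}
(m+1)^2\binom{m+d}{d}>\Bigl(1+\frac{(d+1)m}{\alpha}\Bigr)^{d+1}.
\end{equation}
This is possible because the two sides have degrees $d+2$ and $d+1$ in $m$. None of these choices depends on $i$.

For nonzero $s\in\CC[x]_{\le m}$, let $A_s$ be a general member of $A-\alpha G$ and put
\[
\Theta_s=\Delta+\frac{\alpha}{m}(\dv s+mG)+A_s .
\]
Then $(X,\Theta_s)$ is lc outside $N$, and $K_X+\Theta_s\sim_{\RR,Z}D$. So $(K_{X_i}+\Theta_s)\cdot R_i<0$ for every $i$, and $(X_i,\Theta_s)$ is lc outside $N$ by Lemma \ref{lem-step} (3).
\end{stepA}

\begin{stepA}
We count functions. Let $i\in I$ and $(P\cdot R_i:Q\cdot R_i)=(a:b)$ with $a$ and $b$ coprime integers. Suppose that $\max\{|a|,|b|\}>m$.

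Denote again by $S$ the image of the stratum in $V_i$, and choose a point $v\in S\cap\varphi_i(\Ex\varphi_i)$. Apply Lemma \ref{lem-W} at $v$, with $V'$ disjoint from $N$, to obtain $\tau\colon W\to V'$ and the functions $\xi$, $\eta$. By Lemma \ref{lem-step} (2), $K_{X_i}+\Delta$ is $\QQ$-Cartier. So Lemma \ref{lem-W} (3) shows that $(W,\tau^*\Delta)$ is a normal pair and that every $(W,\tau^*\Theta_s)$ is lc. In particular, $(W,\tau^*\Delta)$ is lc.

The map $X\dashrightarrow V_i$ is an isomorphism at the generic point of $S$. Near that point, $P$ and $Q$ are Cartier and $S$ is a stratum of $(V_i,\Delta)$. Let $T\subset W$ be the subvariety given by Lemma \ref{lem-W} (4). It contains a fixed point. Since $\tau$ is smooth over $V^\circ$, the variety $T$ dominates $S$ and is a stratum of $(W,\tau^*\Delta)$ of dimension $d+1$.

For $m\le j\le2m$, $0\le k\le m$, and nonzero $s\in\CC[x]_{\le m}$, we have
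\[
0\le\dv(s\xi^j\eta^k)=\tau^*(\dv s+jP+kQ)\le\tau^*(\dv s+mG).
\]
So $s\xi^j\eta^k$ is a regular function on $W$, and comparison with $\tau^*\Theta_s$ shows that
\[
\Bigl(W,\ \tau^*\Delta+\frac{\alpha}{m}\dv(s\xi^j\eta^k)\Bigr)\text{ is lc}.
\]
The weight of this function is $aj+bk$. Two pairs $(j,k)$ of equal weight differ by an integer multiple of $(b,-a)$. As $\max\{|a|,|b|\}>m$, the $(m+1)^2$ weights are distinct. Hence the space
\[
U=\bigoplus_{m\le j\le2m,\ 0\le k\le m}\CC[x]_{\le m}\,\xi^j\eta^k
\]
has dimension $(m+1)^2\binom{m+d}{d}$, and every eigenfunction in it has the form $s\xi^j\eta^k$. Lemma \ref{lem-count}, with $e=d+1$ and $c=\alpha/m$, now contradicts \eqref{eq-m}.
\end{stepA}

Thus $\max\{|a|,|b|\}\le m$, which leaves finitely many ratios.
\end{proof}

\section{Minimal model program along log canonical locus}\label{sec-main}

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem \ref{thm-main}]
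We construct an MMP with scaling whose rays are eventually all distinct.

\begin{stepB}
We make $\Delta$ rational. The $\RR$-divisors $\Delta'$ supported on $\Supp\Delta$ with $K_X+\Delta'$ $\RR$-Cartier form an affine space defined over $\QQ$. On a fixed log resolution, the coefficients of the divisor $\Gamma$ in Definition \ref{defn-nlc} are affine functions on this space, also defined over $\QQ$. Choose a rational point $\Delta'$ near $\Delta$ at which the integral coefficients of $\Gamma$ keep their values. Then $\Delta'\ge0$, the non-lc scheme is unchanged, and $A'=A+\Delta-\Delta'$ is ample. Replacing $\Delta$ and $A$ by $\Delta'$ and $A'$ does not change $D$, and it makes $(X,\Delta,D)$ a triple.
\end{stepB}

\begin{stepB}
We reduce to small steps. Call a finite sequence of steps of triples \emph{admissible} if it starts from $(X,\Delta,D)$ and each step is with scaling of the pushforward of $H$. The empty sequence is allowed. By Lemma \ref{lem-continue}, we can apply Lemma \ref{lem-step} at the end of any admissible sequence.

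A nef class of degree zero on a contracted ray is the pullback of a nef class on the base of the contraction, so it remains nef after the step. Since $H$ is ample on $X$, it follows that at the end of any admissible sequence the pushforward of $H+\mu D$ is nef for some $\mu>0$.

Choose an admissible sequence whose end $Y_0$ has the least possible $w(Y_0)$ and, subject to this, the greatest possible $\rho(Y_0/Z)$. By Lemma \ref{lem-rank} such a sequence exists, and every admissible continuation consists of small steps that preserve $\rho$. We identify the spaces $N^1$ and $N_1$ along such continuations, and keep the letters $D$ and $H$ for the pushforwards.
\end{stepB}

\begin{stepB}
We choose the rays. Let $G_1,\dots,G_\rho$ be ample classes on $Y_0$ forming a basis of $N^1(Y_0/Z)$, and put
\[
H_\epsilon=H+\epsilon G_1+\epsilon^2G_2+\cdots+\epsilon^\rho G_\rho .
\]
To each $D$-negative ray $R\subset N_1(Y_0/Z)$ attach the polynomial
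\[
\mu_R(\epsilon)=\frac{H_\epsilon\cdot R}{-D\cdot R}\in\RR[\epsilon].
\]
Its coefficients determine $R$. Order $\RR[\epsilon]$ totally by comparing values at small $\epsilon>0$. Let $\mu_{-1}>0$ be a constant such that $H+\mu_{-1}D$ is nef on $Y_0$.

We construct an admissible continuation $Y_0\dashrightarrow Y_1\dashrightarrow\cdots$ and polynomials $\mu_{-1}\le\mu_0\le\mu_1\le\cdots$ such that
\begin{equation}\label{eq-nef}
H_\epsilon+\mu_{i-1}(\epsilon)D\text{ is nef on $Y_i$ for all sufficiently small }\epsilon>0 .
\end{equation}
This holds for $i=0$. Suppose that $Y_i$ has been constructed. If $D$ is nef on $Y_i$, we stop. Otherwise, among the finitely many $D$-negative extremal rays of $\NE(Y_i/Z)$, let $R_i$ be the one with the least polynomial, and put $\mu_i=\mu_{R_i}$.

Intersecting \eqref{eq-nef} with $R_i$ gives $\mu_i\ge\mu_{i-1}$. So, for small $\epsilon$, the class $H_\epsilon+\mu_i(\epsilon)D$ is nonnegative on $\NE(Y_i/Z)_{D\ge0}$. It is nonnegative on each $D$-negative extremal ray by the choice of $R_i$. Thus it is nef, and it has degree zero on $R_i$. Letting $\epsilon\to0$, we see that the step $Y_i\dashrightarrow Y_{i+1}$ contracting $R_i$ is with scaling of $H$, with $\lambda=1/\mu_i(0)$. So the continuation stays admissible. The class $H_\epsilon+\mu_i(\epsilon)D$ remains nef on $Y_{i+1}$, which is \eqref{eq-nef} for $i+1$.
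\end{stepB}

\begin{stepB}
We show that the construction stops. Let $V$ be the base of the step $Y_i\dashrightarrow Y_{i+1}$. The pullback of an ample divisor on $V$ has degree zero on $R_i$. If $R_{i+1}=R_i$, a curve on $Y_{i+1}$ spanning $R_{i+1}$ would therefore be contracted to $V$, and so it would be $D$-positive, which is absurd. Hence $R_{i+1}\ne R_i$, and $\mu_0<\mu_1<\mu_2<\cdots$. The rays $R_i$ are thus pairwise distinct, and the sequence is finite by Theorem \ref{thm-recur}.
\end{stepB}

We have obtained an admissible sequence $X\dashrightarrow\cdots\dashrightarrow X_n$ with $D_n$ nef, which gives (1) and (3). Lemma \ref{lem-step} (1) and (4) show that all its steps are isomorphisms near $\Nlc(X,\Delta)$. Every divisor on $X_i$ is a pushforward from $X$, so $\QQ$-factoriality is preserved by Lemma \ref{lem-step} (2). This gives (2). Finally, the sequence identifies the schemes $\Nlc(X,\Delta)$ and $\Nlc(X_n,\Delta_n)$ over $Z$, together with the restrictions of $D$ and $D_n$ to them. So (4) follows from Lemma \ref{lem-bpf}.
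\end{proof}

\subsection{Proof of corollary}

\begin{proof}[Proof of Corollary \ref{cor-main}]
On a common resolution of $X\dashrightarrow X_n$, write $f^*D=g^*D_n+F$ as in \eqref{eq-neg}. Let $x\in\Nlc(X,\Delta)$. The map $X\dashrightarrow X_n$ is an isomorphism near $x$, and since $D_n$ is semi-ample there is a divisor $0\le B\sim_{\RR,Z}D_n$ avoiding the image of $x$. Then $f_*(g^*B+F)\sim_{\RR,Z}D$ is effective and avoids $x$. This proves the first assertion.

Since $F$ is effective and $g$-exceptional, $D$ and $D_n$ have the same algebra of sections over $Z$. When $D$ is a $\QQ$-divisor, $D_n$ is a semi-ample $\QQ$-divisor, so this algebra is finitely generated.
\end{proof}

\end{document}
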